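# The depth of symbolic powers of an edge ideal can increase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura, Terai and Yassemi, and later Nguyen and Trung, asked whether the depth of the symbolic powers of an edge ideal is always non-increasing. We show that it is not. The depth can rise by an arbitrarily large amount, and can do so arbitrarily many times. More precisely, every proper numerical semigroup occurs, after a shift, as the set of exponents at which the depth is small. The examples are connected graphs and work over every field.

## 1. Introduction

Let $G$ be a finite simple graph and $\mathbb F$ a field. We identify the vertices of $G$ with the variables of the polynomial ring $\mathbb F[V(G)]$. Let $I(G)$ be the edge ideal and $I(G)^{(t)}$ its $t$-th symbolic power, and put
$$d_G(t)=\operatorname{depth}\mathbb F[V(G)]/I(G)^{(t)}\qquad(t\ge1).$$

**Problem.** Is $d_G(t+1)\le d_G(t)$ for every graph $G$ and every $t\geq 1$?

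This is [KTY, Problem 1.2] and [NT, Question 2.9]. Muta and Terai [MT] state the affirmative answer as a conjecture.

### Previous results

For every squarefree monomial ideal, the symbolic depth function is eventually equal to its minimum [HKTT]. It is non-increasing for cover ideals [HKTT]. It need not be non-increasing for general squarefree monomial ideals [NT, Theorem 2.8], or for complementary edge ideals [FMM].

For edge ideals the known results all support the conjecture.

- It holds for very well-covered graphs and for graphs with a leaf [KTY].
- For connected $G$, if $d_G(t)=1$ then $d_G(t+1)=1$ [HLT].
- It holds under several local conditions, for instance when $G$ has two adjacent vertices of degree two. Moreover, a simplicial vertex of degree $\lambda$ gives $d_G(t+\lambda)\le d_G(t)$ for all $t$ [MT].
- The recent preprint [DF] shows that the depth of the *ordinary* powers of every edge ideal is non-increasing. By [SVV], this gives the conjecture for bipartite graphs.

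### New results

A *numerical semigroup* is an additive submonoid of $\mathbb N=\{0,1,2,\dots\}$ with finite complement.

**Theorem.** *Let $\Lambda\ne\mathbb N$ be a numerical semigroup and let $M\ge1$. There are a connected graph $G$ and positive integers $t_0,d$ such that, over every field:*

1. *$d_G(t+\lambda)\le d_G(t)$ for all $t\ge1$ and $\lambda\in\Lambda$;*
2. *$d_G(t)\le d$ for all $t\in t_0+\Lambda$;*
3. *$d_G(t)\ge d+M$ for all $t\ge1$ with $t\notin t_0+\Lambda$.*

Since $1\notin\Lambda$, we get $d_G(t_0+1)\ge d_G(t_0)+M$. So the Problem has a negative answer. The theorem also determines which weaker forms of monotonicity can hold. Put
$$\Sigma(G)=\{s\in\mathbb N: d_G(t+s)\le d_G(t)\text{ for all }t\ge1\}.$$

**Corollary.** *The sets $\Sigma(G)$ are exactly the numerical semigroups. In particular, no $s\ge1$ satisfies $d_G(t+s)\le d_G(t)$ for all $G$ and $t$. Moreover, $d_G$ can have arbitrarily many strict local maxima.*

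*Proof.* The set $\Sigma(G)$ contains $0$ and is closed under addition. It is cofinite because $d_G$ is eventually equal to its minimum. The graph in the theorem has $\Sigma(G)=\Lambda$, and a single edge has $\Sigma(G)=\mathbb N$. If $\Lambda$ is generated by $2$ and $2r+1$, there are strict local maxima at $t_0+1,t_0+3,\dots,t_0+2r-1$. ∎

### Method

We compute depth through colon ideals, as do Hien, Li, Trung and Zhu [HLTZ] for weighted trees. They find a monomial whose colon ideal is, up to variables, the edge ideal of a complete bipartite graph. Hochster's formula then bounds the depth, and a colon at a leaf passes the bound to all higher powers.

Similarly, our graph $G$ has a monomial whose colon ideal detects the independence complex of a disjoint union of complete bipartite graphs. Simplicial vertices with degrees in $\Lambda$ pass the bound to higher powers. The main work is to show that, at the remaining exponents, no monomial gives a comparably small depth. For this we use shift graphs, whose maximum independent sets are hard to hit, as observed by Alon [A].

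The graphs we obtain are very large, and we have not tried to minimize them.

## 2. Tools

All homology has coefficients in $\mathbb F$. We use the following standard results.

**Hochster's formulas** ([H]; see also [HLTZ, Lemma 2.3]). For a proper monomial ideal $J$ of a polynomial ring $\mathbb F[V]$,
$$\operatorname{depth}\mathbb F[V]/J=\min\{\operatorname{depth}\mathbb F[V]/\sqrt{J:m}\ :\ m\notin J\text{ a monomial}\}.\tag{1}$$
In particular, replacing $J$ by $J:m$ does not decrease the depth. For a simplicial complex $\Delta$,
$$\operatorname{depth}\mathbb F[\Delta]=\min\{|\sigma|+i+1:\sigma\in\Delta,\ \widetilde H_i(\operatorname{lk}_\Delta\sigma)\ne0\}.\tag{2}$$

**Nerve theorem** [B, Theorem 10.6]. A finite union of nonempty simplices has the homotopy type of the nerve of these simplices.

**Alexander duality** [MS, Theorem 5.6]. Let $X$ be a complex on an $N$-element set $\Omega$, and let $X^\vee=\{\tau\subseteq\Omega:\Omega\setminus\tau\notin X\}$. Then $\widetilde H_i(X^\vee)\cong\widetilde H^{N-i-3}(X)$.

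**Taylor resolution** [MS]. The Taylor complex on any finite monomial generating set of an ideal, minimal or not, resolves the quotient ring.

**Sauer–Spencer theorem** [SS]. Two graphs on $n$ vertices whose maximum degrees satisfy $2\Delta_1\Delta_2<n$ can be placed on the same vertex set with no common edge.

Finally, if a complex with a finite filtration has nonzero homology in degree $p$, then so does one of its graded pieces.

## 3. The graph

### Constants

Let $f\ge1$ be the largest integer not in $\Lambda$. Then $\Lambda$ is generated by its elements in $[1,2f+1]$. Put
$$g=3f,\qquad k=2g^5,\qquad \beta=k+f,\qquad q=16\beta^2 .$$
Choose a power of two $w>k+\beta+3\beta^2+3\beta^3$, and put
$$c=16w,\qquad \rho=k+\beta c+3 .$$
Choose a power of two $h\ge\rho+M$. Finally, let $\mu\ge3w$ be a power of two that is sufficiently large in terms of all the preceding constants, and put $N=2h\mu$.

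### Points, stars and blocks

Call the elements of $\Omega=\mathbb Z/N$ *points*. Two points $x,y$ are *antipodal* if $x-y\equiv h\pmod{2h}$. The antipodal pairs form $h$ disjoint copies of the complete bipartite graph $K_{\mu,\mu}$.

Let $T$ be the set of three-element subsets of $\Omega$ that contain an antipodal pair. The *star* of a point $x$ is
$$S_x=\{e\in T:x\in e\}.$$
Translations preserve $T$, so all stars have the same size $\theta$. We have
$$|T|=N\theta/3,\qquad \theta\ge\mu(N-1-\mu)\ge\mu N/2 .$$
Thus $\theta/N\to\infty$ as $\mu\to\infty$.

Partition $T$ into $N/c$ *blocks*, according to the sum of the three points modulo $N/c$. Translation by $1$ adds $3$ to this sum, and $3$ is a unit modulo $N$. Hence every block has $c\theta/3$ elements. Also,

$$\text{each pair of points lies in at most }c\text{ triples of any one block.}\tag{3}$$

In particular, a star and a block share at most $cN$ elements. Two distinct stars share at most $N$ elements.

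**Lemma 1.** *There is a graph $W$ with $c\theta/3$ vertices, maximum degree at most $6w(4q+5)$ and independence number $\theta-1$, with the following properties.*

*(a) Every set of at most $qw$ vertices is avoided by some maximum independent set.*

*(b) If $|P|<w$ and $e\notin P$ is a vertex, then some maximum independent set contains $e$ and avoids $P$.*

*Proof.* The vertices of the shift graph $\mathrm{Sh}_r$ are the ordered pairs of distinct elements of $\{1,\dots,2r\}$. Two pairs are adjacent when the first entry of one is the second entry of the other. This graph has between $r^2$ and $4r^2$ vertices, and its degrees are less than $4r$.

In an independent set, no first entry is also a second entry. So the independence number is $r^2$, attained by the sets $J\times J^{\mathsf c}$ with $|J|=r$. Every vertex lies in such a set. Any set of at most $r$ vertices is avoided by such a set: choose $J$ to avoid their first entries.

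Since $q^2$ and $(q+1)^2$ are coprime and $\theta$ is large, some disjoint union $W_0$ of copies of $\mathrm{Sh}_q$ and $\mathrm{Sh}_{q+1}$ has independence number $\theta-1$. Its order $n_0$ satisfies $\theta-1\le n_0\le4\theta$, so
$$wn_0\le c\theta/3\le6wn_0.$$
Replace each vertex of $W_0$ by a clique of size between $w$ and $6w$, so that there are $c\theta/3$ vertices in total. Join two cliques completely when the original vertices were adjacent. The resulting graph $W$ has the stated independence number and degree bound.

A set of at most $qw$ vertices contains at most $q$ whole cliques, which gives (a). A set of fewer than $w$ vertices contains no whole clique, which gives (b). ∎

### The graph $H$

Each triple intersects at most $3cN$ triples of its own block. For large $\mu$,
$$2\cdot3cN\cdot6w(4q+5)<c\theta/3.$$
By the Sauer–Spencer theorem, we can place a copy of $W$ on each block so that adjacent triples are disjoint. Join two triples in different blocks exactly when they are disjoint. This defines a graph $H$ on $T$.

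**Lemma 2.** *The graph $H$ has the following properties.*

**(H1)** *Every independent set of size at least $\theta-\beta$ is contained in exactly one set that is a star or a block. The independence number is $\theta$, and the independent sets of size $\theta$ are exactly the stars.*

**(H2)** *Every set of at most $\beta+1$ vertices has at least $k$ common neighbours.*

**(H3)** *Every set of at most $\beta^2N$ vertices is avoided by an independent set of size $\theta-1$.*

**(H4)** *If $|P|<w$ and $e\notin P$, then the block of $e$ contains an independent set of size $\theta-1$ that contains $e$ and avoids $P$.*

*Proof.* Every vertex not adjacent to $e$ lies in the block of $e$ or in one of the three stars containing $e$. There are at most $(c/3+3)\theta$ such vertices. Since $|T|=N\theta/3$ and $N$ is large, (H2) follows.

Let $Q$ be an independent set contained in no star and no block. Given a block $R$, choose $e'\in Q\setminus R$. Every member of $Q\cap R$ intersects $e'$, so $|Q\cap R|\le3cN$. Given a point $x$, choose $e'\in Q\setminus S_x$. Every member of $Q\cap S_x$ lies in the block of $e'$ or intersects $e'$, so $|Q\cap S_x|\le cN+3N\le2cN$. Since $Q$ lies in the union of one block and three stars,
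$$|Q|\le9cN<\theta-\beta.$$
The uniqueness in (H1) follows from the intersection bounds after (3). Stars are independent and blocks have independence number $\theta-1$. This proves (H1).

A set of at most $\beta^2N$ vertices meets one of the $N/c$ blocks in at most $\beta^2c=qw$ vertices. So (H3) follows from Lemma 1(a). Property (H4) is Lemma 1(b). ∎

### The graph $G$

For each $\lambda\in\Lambda\cap[1,2f+1]$, choose a clique $Q_\lambda$ of $H$ of size $\lambda$. This is possible by (H2). Let $\mathcal A$ consist of these cliques together with all $k$-element subsets of $T$. Every member of $\mathcal A$ has at most $k$ elements.

Obtain $G$ from $H$ by adding, for each $A\in\mathcal A$, new vertices $z_{A,1},\dots,z_{A,N}$, each with neighbourhood exactly $A$. By (H2), $G$ is connected. Put
$$I=I(G),\qquad t_0=|T|-\theta+1,\qquad d=N-h-1 .$$

## 4. Colon ideals

Fix $t\ge1$ and a monomial $m\notin I^{(t)}$. Let $a_e$ be the exponent of $e\in T$ in $m$. Let $b_A$ be the sum of the exponents of $z_{A,1},\dots,z_{A,N}$. For $S\subseteq T$ write
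$$a(S)=\sum_{e\in S}a_e,\qquad b[S]=\sum_{A\in\mathcal A,\ A\cap S\ne\emptyset}b_A,\qquad b[e]=b[\{e\}].$$

For an independent set $S$ of $H$, the set
$$F_S=S\cup\{z_{A,i}:A\cap S=\emptyset,\ 1\le i\le N\}$$
is the largest independent set of $G$ whose intersection with $T$ is $S$. The exponents of $m$ outside $F_S$ add up to $a(T)-a(S)+b[S]$. Call $S$ *good* if it is independent in $H$ and
$$a(T)-a(S)+b[S]\le t-1.\tag{4}$$

We have $I^{(t)}=\bigcap_F\mathfrak p_F^t$, where $F$ runs over the independent sets of $G$ and $\mathfrak p_F$ is generated by the vertices outside $F$. Hence $\sqrt{I^{(t)}:m}$ is the Stanley–Reisner ideal of the complex $\Delta$ generated by the sets $F_S$ with $S$ good. There is at least one good set because $m\notin I^{(t)}$.

Let $\mathcal N$ be the simplicial complex whose faces are the families $\mathcal C$ of good sets such that $T\setminus\bigcup\mathcal C$ contains a member of $\mathcal A$.

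**Lemma 3.** *The complexes $\Delta$ and $\mathcal N$ are homotopy equivalent. If $\sigma\in\Delta$ and $0<|\sigma|<N$, then $\operatorname{lk}_\Delta\sigma$ is a cone.*

*Proof.* By (H2), each $e\in T$ has a set $A(e)$ of $k$ neighbours in $H$. Every $F_S$ that contains $e$ also contains $z_{A(e),1}$. So a family of sets $F_S$ has a common vertex if and only if it has a common vertex of the form $z_{A,i}$. Thus $\mathcal N$ is their nerve.

If $\sigma$ contains some $z_{A,i}$, then any $z_{A,i'}\notin\sigma$ is a cone point of the link. Otherwise $\sigma\subseteq T$, and $z_{A(e),1}$ is a cone point for any $e\in\sigma$. ∎

## 5. Proof of parts 1 and 2

Let $\lambda\in\Lambda\cap[1,2f+1]$ and $z=z_{Q_\lambda,1}$. A minimal vertex cover of $G$ contains at least $\lambda$ vertices of the clique $Q_\lambda\cup\{z\}$. It cannot contain all $\lambda+1$, since $z$ would then be redundant. Therefore
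$$I^{(t+\lambda)}:\Big(z\prod_{e\in Q_\lambda}e\Big)=I^{(t)} .$$
By (1), $d_G(t+\lambda)\le d_G(t)$. This is the simplicial-vertex argument of [MT]. These $\lambda$ generate $\Lambda$, so part 1 follows.

For part 2 it now suffices to treat $t=t_0$. Take $m=\prod_{e\in T}e$. Condition (4) becomes $|S|\ge\theta$, so the good sets are the $N$ stars. In particular, $m\notin I^{(t_0)}$. We may regard $\mathcal N$ as a complex on $\Omega$. A set $\tau$ is a face if and only if the set of triples of $T$ lying inside $\Omega\setminus\tau$ contains a member of $\mathcal A$.

Let $X$ be the complex of subsets of $\Omega$ with no antipodal pair. It is the independence complex of $h$ disjoint copies of $K_{\mu,\mu}$. So it is the join of $h$ complexes, each a disjoint union of two simplices, and it is homotopy equivalent to a sphere of dimension $h-1$.

A set of at least $k+2$ points contains no triple of $T$ if it belongs to $X$. Otherwise it contains at least $k$ triples of $T$. Hence $\mathcal N$ and $X^\vee$ have the same faces of cardinality at most $N-k-2$. The group $\widetilde H_{N-h-2}$ depends only on faces of cardinality at most $N-h$, and $h\ge k+2$. Thus
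$$\widetilde H_{N-h-2}(\Delta)\cong\widetilde H_{N-h-2}(X^\vee)\cong\widetilde H^{h-1}(X)\ne0 .$$
By (1) and (2), $d_G(t_0)\le N-h-1=d$. ∎

## 6. Proof of part 3

Let $t=t_0+s\geq 1$ with $s\in\mathbb Z\setminus\Lambda$. Then $s\le f$. Fix any monomial $m\notin I^{(t)}$ and use the notation of Section 4.

For $U\subseteq T$, define a chain complex $C_U$ as follows. Its basis in degree $p$ consists of the families of $p$ good sets whose union is exactly $U$. Its differential is the simplicial boundary, with every term whose union is smaller than $U$ omitted.

**Proposition 4.** *If $|T\setminus U|<k$ and $p\le N-\rho$, then $H_p(C_U)=0$.*

We first deduce part 3. The augmented chain complex of all families of good sets, graded by cardinality, is exact. So its quotient $C$ by the chains of $\mathcal N$ satisfies $H_p(C)\cong\widetilde H_{p-2}(\mathcal N)$.

Filter $C$ by the size of the union of a family. The graded pieces are direct sums of complexes $C_U$ for which $T\setminus U$ contains no member of $\mathcal A$. In particular, $|T\setminus U|<k$. By Proposition 4 and Lemma 3,
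$$\widetilde H_i(\Delta)=0\qquad\text{for } i\le N-\rho-2.$$
Lemma 3 and (2) now give $\operatorname{depth}\mathbb F[\Delta]\ge N-\rho$. Since $m$ was arbitrary, (1) gives
$$d_G(t)\ge N-\rho\ge d+M.$$

### Proof of Proposition 4

Suppose that $H_p(C_U)\ne0$. We will derive the contradiction $s\in\Lambda$. From now on, *good set* means a good subset of $U$, and a *cover* is a family of exactly $p$ good sets with union $U$. Put $Y=T\setminus U$.

**Step 1. Basic inequalities.**

Let $L\subseteq\mathbb F[U]$ be generated by the monomials $\prod_{e\in S}e$ with $S$ good. By the Taylor resolution, $H_p(C_U)$ is the component of $\operatorname{Tor}_p^{\mathbb F[U]}(\mathbb F[U]/L,\mathbb F)$ in the squarefree multidegree $U$. We compute this component in two other ways.

First use the Taylor complex on the minimal generators. This shows that $U$ is a union of inclusion-minimal good sets. If $a_e=0$, then deleting $e$ from a good set leaves it good. Hence $a_e\ge1$ for all $e\in U$.

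Next use the Koszul complex of $\mathbb F[U]/L$. Its term of homological degree $p$ must be nonzero in multidegree $U$. So there is a set $P\subseteq U$ with $|P|=p$ and $\prod_{e\in U\setminus P}e\notin L$. In other words,

$$P\text{ meets every good set.}\tag{5}$$

For $e\in U$ put $\delta_e=a_e-1\ge0$, and write $\delta(S)=\sum_{e\in S}\delta_e$. Define
$$j=a(T)-|T|-s,\qquad E=\{e\in U:\delta_e>0\},\qquad B=\{e\in U:b[e]>0\}.$$
By (4), an independent set $S\subseteq U$ is good if and only if
$$|S|+\delta(S)-b[S]\ge\theta+j.\tag{6}$$
Also $\delta(U)\le a(T)-|U|=j+s+|Y|\le j+\beta$. So every good set $S$ satisfies
$$(\theta-|S|)+\delta(U\setminus S)+b[S]\ \le\ \delta(U)-j\ \le\ \beta.\tag{7}$$
The three terms on the left are nonnegative. In particular,
$$|S|\ge\theta-\beta,\qquad |S\cap B|\le k\,b[S]\le\beta k.\tag{8}$$

**Step 2. We have $j=0$.**

Suppose $j\ge1$. Let $E_0=E$ if $|E|\le\beta$. Otherwise let $E_0$ be any subset of $E$ of size $\beta+1$. A good set $S$ disjoint from $E_0$ would have $\delta(U\setminus S)=\delta(U)$ or $\delta(U\setminus S)\ge\beta+1$, contrary to (7). So every good set meets $E_0$. By (H2) and $|Y|<k$, some vertex of $U$ is adjacent to all of $E_0$. That vertex lies in no good set, which contradicts the existence of a cover.

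Suppose $j\le-1$. Applying (8) to the members of a cover gives $|B|\le N\beta k$. Hence
$$|Y\cup B\cup P|\le N(\beta k+2)\le\beta^2N.$$
By (H3), some independent set of size $\theta-1$ avoids $Y\cup B\cup P$. It is good by (6), contrary to (5).

Thus $j=0$. Consequently $a(T)=|T|+s$ and $|E|\le\delta(U)\le\beta$.

**Step 3. The structure of covers.**

Let $\Omega_E$ be the set of points that occur in triples of $E$, so $|\Omega_E|\le3\beta$. By (6) and (H1), a good set disjoint from $E$ is a whole star and is disjoint from $B$. By (8) and (H1), every good set is therefore of exactly one of three types.

- An *ordinary* set is a whole star $S_x$ with $x\notin\Omega_E$. It avoids $Y\cup B\cup E$.
- An *exceptional* set lies in a star $S_x$ with $x\in\Omega_E$.
- A *block set* lies in one of the at most $\beta$ blocks that meet $E$.

For a cover $\mathcal C$, let
$$\sigma(\mathcal C)=\{x\in\Omega:\text{no member of }\mathcal C\text{ is contained in }S_x\}.$$
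Then $|\sigma(\mathcal C)|\ge N-p\ge\rho$. We claim that

$$\sigma(\mathcal C)\text{ contains no antipodal pair.}\tag{9}$$

Indeed, such a pair would lie in at least $\rho-2$ triples of $T$ inside $\sigma(\mathcal C)$. None of these triples belongs to an ordinary or exceptional member of $\mathcal C$. So each lies in $Y$ or in a block meeting $E$. By (3), there are at most $k+\beta c<\rho-2$ such triples through the pair. This proves (9).

Thus every $e\in T$ has a point $x\notin\sigma(\mathcal C)$, and then $S_x$ contains a good set. If $e\in B$, that good set cannot be ordinary, so $x\in\Omega_E$. Moreover, (8) gives $|S_x\cap B|\le\beta+\beta k\le\beta^2$. Hence
$$|B|\le3\beta^3.$$

**Step 4. Fixing the exceptional members.**

Filter $C_U$ by the number of exceptional members of a family. The associated graded complex is a direct sum of complexes $C_{U,\mathcal D}$. Here $C_{U,\mathcal D}$ is spanned by the families whose set of exceptional members is $\mathcal D$, and its differential removes only non-exceptional members.

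Fix $\mathcal D$ with $H_p(C_{U,\mathcal D})\ne0$. Call a cover with exceptional part $\mathcal D$ a *$\mathcal D$-cover*. At least one exists.

Call a non-exceptional good set $S^*$ *redundant* if $\mathcal C\setminus\{S^*\}$ has union $U$ for every $\mathcal D$-cover $\mathcal C$. We claim that

$$\text{there is no redundant set.}\tag{10}$$

Suppose $S^*$ is redundant. Write families as exterior products and put $\eta(\mathcal C)=S^*\wedge\mathcal C$. Let $\mathcal C$ be a $\mathcal D$-cover.

If $S^*\in\mathcal C$, then $\eta\mathcal C=0$ and $\eta\partial\mathcal C=\mathcal C$. If $S^*\notin\mathcal C$, let $S\in\mathcal C$ be non-exceptional. By redundancy, $(\mathcal C\setminus\{S\})\cup\{S^*\}$ has union $U$ if and only if $\mathcal C\setminus\{S\}$ does. So $\partial\eta\mathcal C=\mathcal C-\eta\partial\mathcal C$.

Hence $\partial\eta+\eta\partial$ is the identity in degree $p$. This contradicts $H_p(C_{U,\mathcal D})\ne0$ and proves (10).

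Let $O$ be the set of triples that belong to no member of $\mathcal D$, but lie in a star containing a member of $\mathcal D$. There are at most $3\beta$ such stars, so (8) gives $|O|\le3\beta^2$. Therefore
$$|Y\cup B\cup E\cup O|<w.\tag{11}$$
The definition of $O$ gives the following.

> $(*)$ Let $\mathcal C$ be a $\mathcal D$-cover, let $e\in U\setminus O$, and let $x\in e\setminus\sigma(\mathcal C)$. Then either $e$ lies in a member of $\mathcal D$, or $S_x$ is an ordinary member of $\mathcal C$.

**Step 5. Every star contains a good set.**

Suppose $S_y$ contains none. There are $\mu\ge3w$ points congruent to $y$ modulo $2h$. By (11), one of them, say $y'$, lies in no triple of $Y\cup B\cup E\cup O$. By (6), $S_{y'}$ is an ordinary good set.

Let $\mathcal C$ be a $\mathcal D$-cover. Then $y\in\sigma(\mathcal C)$, and $y$ and $y'$ have the same antipodes. By (9), $\sigma(\mathcal C)\cup\{y'\}$ contains no antipodal pair. So each $e\in S_{y'}$ has a point $x\notin\sigma(\mathcal C)\cup\{y'\}$. By $(*)$, $e$ lies in a member of $\mathcal C$ other than $S_{y'}$. Thus $S_{y'}$ is redundant, contrary to (10).

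**Step 6. Heavy vertices.**

Call $e\in U$ *heavy* if $\delta_e>b[e]$. Call a good set *light* if it has no heavy element. We claim that every member of $\mathcal D$ is light.

Suppose a heavy vertex $e$ lies in a member of $\mathcal D$. By (H4) and (11), its block contains an independent set $S^*$ of size $\theta-1$ that contains $e$ and avoids $(Y\cup B\cup O)\setminus\{e\}$. Then $S^*\subseteq U$ and $b[S^*]=b[e]$, so
$$|S^*|+\delta(S^*)-b[S^*]\ge\theta-1+\delta_e-b[e]\ge\theta .$$
Thus $S^*$ is a good block set.

In any $\mathcal D$-cover, $e$ lies in a member of $\mathcal D$. By (9) and $(*)$, every other element of $S^*$ lies in an ordinary or exceptional member. So $S^*$ is redundant, contrary to (10). This proves the claim.

Ordinary sets avoid $E$, so they are light as well. Applying (9) to any $\mathcal D$-cover, we conclude that

$$\text{every }e\in T\text{ lies in a star that contains a light good set.}\tag{12}$$

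**Step 7. If $b_A>0$, then $A$ is one of the cliques $Q_\lambda$.**

By Step 5, choose a good set $D_x\subseteq S_x$ for each point $x$. By (6), $a(D_x)-b[D_x]\ge\theta$. Also $\sum_xa(S_x)=3a(T)=N\theta+3s$. Subtracting gives
$$\sum_{x\in\Omega}\big(a(S_x\setminus D_x)+b[D_x]\big)\le3s\le g.\tag{13}$$

If $S_x$ contains some $e\in B$, then the summand for $x$ is positive: either $e\in D_x$ and $b[D_x]\ge1$, or $e\notin D_x$ and $a_e\ge1$. So at most $g$ stars meet $B$, and therefore $|B|\le g^3$.

Let $e\in U$ be non-heavy. If $e\notin B$, then $\delta_e=0$. In every case $\delta_e\le g$. To see this, choose $x\in e$ and use (13). If $e\in D_x$, then $\delta_e\le b[e]\le b[D_x]\le g$. Otherwise $\delta_e<a_e\le g$.

It follows that a light good set $S$ has $\delta(S)\le g^4$, and so $|S|\ge\theta-g^4$ by (6). If $S$ also avoids $B$, then $\delta(S)=0$ and $S$ is a whole star.

Now let $e\in Y$. By (12), $e$ lies in a star $S_x$ containing a light good set $S$. Since $e\notin S$, the set $S$ is not a whole star, so it meets $B$. Also $|S_x\cap Y|\le|S_x\setminus S|\le g^4$. At most $g$ stars meet $B$, so $|Y|\le g^5$. Thus
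$$|Y\cup B|\le g^5+g^3<k.$$
Every $A\in\mathcal A$ with $b_A>0$ is contained in $Y\cup B$. It has fewer than $k$ elements, so it is one of the cliques $Q_\lambda$.

**Step 8. Conclusion.**

An independent set meets a clique in at most one vertex. By Step 7, every good set $S$ therefore has $b[S]=\sum_{e\in S}b[e]$, and (6) reads
$$|S|+\sum_{e\in S}(\delta_e-b[e])\ge\theta .$$
If $S$ is light, each term of the sum is at most $0$, while $|S|\le\theta$. So $S$ is a whole star and $\delta_e=b[e]$ for all $e\in S$.

By (12), these stars cover $T$. Hence $U=T$ and $\delta_e=b[e]$ for every $e\in T$. Therefore
$$s=a(T)-|T|=\sum_{e\in T}b[e]=\sum_\lambda\lambda\,b_{Q_\lambda}\in\Lambda .$$
This contradiction proves Proposition 4 and completes the proof of the theorem. ∎
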